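\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Sharp rates for superquadratic HJ equations]{Sharp rates of large time convergence for viscous Hamilton--Jacobi equations with superquadratic Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.}
We determine how fast solutions of the generalized Dirichlet problem for $u_t-\Delta u+|Du|^m=f$, $m>2$, approach their large time profile. The domain $\Omega\subset\R^N$ is bounded and $C^2$, and the data are only continuous. If the ergodic constant $c$ is not zero, the convergence is exponential, and for $c>0$ the best exponent is a spectral gap. If $c=0$, a solution converges either exponentially or at a slow rate, which we compute up to multiplicative constants for every boundary datum. The slow rate lies between $t^{-(m-2)}$ and $t^{-(m-2)/((N-1)(m-1)+1)}$, and both extremes occur.
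\end{small}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded connected open set of class $C^2$, and let $m>2$. This paper concerns the problem
\begin{equation}\label{E}
\left\{
\begin{aligned}
u_t-\Delta u+|Du|^m&=f(x)&&\text{in }\Omega\times(0,+\infty),\\
u(x,0)&=u_0(x)&&\text{on }\Ob,\\
u(x,t)&=g(x)&&\text{on }\dO\times[0,+\infty),
\end{aligned}\right.
\end{equation}
where $f,u_0\in C(\Ob)$, $g\in C(\dO)$ and $u_0=g$ on $\dO$. These are our only assumptions. Since $m>2$, the solution may detach from $g$. Barles \& Da Lio \cite{BD} showed that the problem is nevertheless globally well posed when the boundary condition is read in the viscosity sense.

The behavior of $u$ for large $t$ is governed by the state constraint ergodic problem of Lasry \& Lions \cite{LL}, whose unknowns are a constant $c$ and a function $u_\infty$:
\begin{equation}\label{Erg}
\left\{
\begin{aligned}
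-\Delta u_\infty+|Du_\infty|^m&=f+c&&\text{in }\Omega,\\
-\Delta u_\infty+|Du_\infty|^m&\ge f+c&&\text{on }\dO .
\end{aligned}\right.
\end{equation}
The main theorem of Tabet Tchamba \cite{TT} says that $u$ converges uniformly to the solution of the stationary Dirichlet problem if $c<0$, and that $u+ct-u_\infty$ converges uniformly to a constant if $c\ge0$. Its proof, by compactness and the strong maximum principle, gives no rate.

Several related problems have been studied. Barles \cite{Ba} treated fully nonlinear equations, and Barles, Quaas \& Rodr\'iguez-Paredes \cite{BQR} treated unbounded solutions in $\R^N$. Barles, Porretta \& Tabet Tchamba \cite{BPT} considered $1<m\le2$. They found that for $c=0$ the solution can then tend to $-\infty$, at most like $t^{2-m}$ (like $\log t$ if $m=2$). For $m>2$, Souplet \& Zhang \cite{SZ} described the dynamics of global classical solutions, and Souplet \& V\'azquez \cite{SV} obtained exponential stabilization to a singular steady state in a one-dimensional problem with $f=0$, where $c<0$. On the torus exponential convergence is well understood, see for instance \cite{KZZ}. We know of no rate for \eqref{E} when $m>2$ and $c\ge0$. One obstacle is the boundary behavior of $Du_\infty$. Its leading term, conjectured in \cite{LL}, was established in general domains only recently, by Nikitin \cite{Ni}.

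Our aim is to give a rate in each case of the theorem of \cite{TT}. Put $\alpha=\frac{m-2}{m-1}$ and fix the additive constant in $u_\infty$ by
\begin{equation}\label{h}
\min_{\dO}h=0,\qquad\text{where } h:=g-u_\infty .
\end{equation}
Let $\Sigma_\e=\{y\in\dO: h(y)\le\e\}$. With $|\cdot|$ the Lebesgue measure, define, for $t$ large,
\begin{equation}\label{omega}
\begin{aligned}
V(\e)&=\big|\{x\in\R^N:\dist(x,\Sigma_\e)<\e^{1/\alpha}\}\big|,\\
\omega(t)&=\inf\{\e\in(0,1]:\ tV(\e)\ge\e\}.
\end{aligned}
\end{equation}
We prove the following (Theorem \ref{main} and Corollary \ref{cor}).
\begin{itemize}
\item[(i)] If $c<0$, the convergence is exponential, with an explicit exponent.
\item[(ii)] If $c>0$, the convergence is exponential. Every exponent below the spectral gap of the linearization of \eqref{Erg} is admissible, and no exponent above it is.
\item[(iii)] If $c=0$, either the convergence is exponential, or $\|u(\cdot,t)-u_\infty\|_\infty$ is bounded above and below by constant multiples of $\omega(t)$. Both cases occur for every $g$. In particular the error is always $O(t^{-\alpha/(N-\alpha)})$, and this exponent is optimal for every $\Omega$ and $f$ with $c=0$.
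\end{itemize}

Here is an informal explanation of \eqref{omega}. The diffusion associated with the linearized operator never reaches $\dO$, so the linearized problem does not see $g$. In the nonlinear problem, a H\"older estimate spreads the inequality $u-u_\infty\lesssim\e$ from $\Sigma_\e$ to its $\e^{1/\alpha}$-neighborhood. The fundamental solution with pole $y\in\dO$ behaves like $|x-y|^{\alpha-N}$, so this neighborhood has capacity of order $V(\e)/\e$. The diffusion therefore needs a time $\e/V(\e)$ to find it. To turn this into barriers we need the asymptotics of \cite{Ni} with a power remainder, which we prove by a comparison argument.

Section \ref{s2} collects the known results that we use and two lemmas on viscosity solutions. Section \ref{s3} deals with the ergodic problem and its linearization. The main theorem is stated and proved in Section \ref{s4}.

\section{Preliminaries}\label{s2}

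We write $\beta=\frac1{m-1}=1-\alpha$, so that $m\beta=1+\beta$ and $(m-2)\beta=\alpha$. We fix $d\in C^2(\R^N)$ which equals the signed distance near $\dO$ and satisfies $0<d\le\dist(\cdot,\dO)$ in $\Omega$. We set
$$\Omega^\delta=\{x\in\Omega:d(x)<\delta\},\qquad \Omega_\delta=\{x\in\Omega:d(x)\ge\delta\}.$$
Unless the context says otherwise, $C,C_1,\dots$ depend only on $\Omega$, $m$ and $f$. The notation $A\asymp B$ means that $A/B$ lies between two positive constants. We abbreviate $w(\cdot,t)$ to $w(t)$.

\subsection{Known results}
We use the following four facts.

\smallskip\noindent
{\bf (F1)} \cite{BD}, \cite[Section 2]{TT}. Problem \eqref{E} has a unique viscosity solution $u\in C(\Ob\times[0,\infty))$. It satisfies $u\le g$ on $\dO$, and the supersolution inequality holds at the boundary points where $u<g$.

\smallskip\noindent
{\bf (F2)} \cite{CLP,Ba}. If $\psi\in C(\Ob)$ satisfies $-\Delta\psi+|D\psi|^m\le K$ in $\Omega$ in the viscosity sense, then $|\psi(x)-\psi(y)|\le C(\Omega,m,K)|x-y|^\alpha$ on $\Ob$.

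\smallskip\noindent
{\bf (F3)} \cite{LL}, \cite[Section 3]{TT}. There is a unique $c$ for which \eqref{Erg} has a solution $u_\infty\in C(\Ob)$. This solution is unique up to a constant, belongs to $C^{0,\alpha}(\Ob)\cap W^{2,p}_{loc}(\Omega)$ for all $p<\infty$, and satisfies $|Du_\infty|\le Cd^{-\beta}$.

\smallskip\noindent
{\bf (F4)} \cite[Theorem 4.1]{TT}. The function $u(t)+c^+t$ converges uniformly on $\Ob$ to a limit $u^*$. If $c\ge0$, then $u^*-u_\infty$ is constant. If $c<0$, then $u^*$ is the solution of $-\Delta u^*+|Du^*|^m=f$ with boundary datum $g$, in the sense of (F1).

\subsection{A local comparison lemma}
The next lemma is a local form of the standard comparison argument for convex equations with state constraints. It applies in particular to functions independent of $t$.

\begin{lemma}\label{touch}
Let $x_0\in\Ob$, and let $z_1,z_2,F_1,F_2$ be continuous in a neighborhood $Q$ of $(x_0,t_0)$ relative to $\Ob\times\R$. Assume that, in the viscosity sense,
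\begin{align*}
\partial_tz_1-\Delta z_1+|Dz_1|^m&\le F_1\quad\text{in }Q\cap(\Omega\times\R),\\
\partial_tz_2-\Delta z_2+|Dz_2|^m&\ge F_2\quad\text{in }Q,\text{ including the points of }\dO\times\R.
\end{align*}
If $z_1-z_2$ has a maximum at $(x_0,t_0)$, then $F_1(x_0,t_0)\ge F_2(x_0,t_0)$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{touch}]
Suppose not. For small $r$ there are constants with $F_1\le k_1<k_2\le F_2$ on $Q_r=(\Ob\cap\overline B_r(x_0))\times[t_0-r,t_0+r]$. Let $\chi=-\Lambda(|x-x_0|^2+(t-t_0)^2)$ with $\Lambda r^2/4>\osc_{Q_r}z_1$. By convexity, for small $\theta>0$ the function $z=(1-\theta)z_1+\theta\chi$ is a subsolution with a constant right-hand side $k<k_2$. Moreover $z-z_2=z_1-z_2+\theta(\chi-z_1)$ is strictly larger at $(x_0,t_0)$ than on the relative boundary of $Q_{r/2}$.

If $x_0\in\dO$, let $\nu$ be the inner normal at $x_0$; otherwise let $\nu=0$. For small $\eta>0$, the function $z(\cdot+\eta\nu,\cdot)$ is a subsolution in a full neighborhood of $Q_{r/2}$. Its sup-convolutions are semiconvex and satisfy the inequality almost everywhere, hence in the sense of distributions. By Jensen's inequality their mollifications are classical subsolutions. Thus $z$ is a uniform limit on $Q_{r/2}$ of smooth subsolutions with right-hand side $k$. Up to a constant, one of them touches $z_2$ from below at a relatively interior point of $Q_{r/2}$. This gives $k\ge k_2$, a contradiction.
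\end{proof}

\subsection{A compactness lemma}
We shall linearize around $u_\infty$ without any gradient bound on $u$. As in Savin's work \cite{Sa}, smallness of the perturbation replaces such a bound.

\begin{lemma}\label{compact}
Let $b:\Omega\to\R^N$ be locally H\"older continuous, and let $H_k(x,p)$ be continuous functions converging to $b(x)\cdot p$ locally uniformly in $\Omega\times\R^N$. Let $W_k$ be continuous viscosity solutions of $\partial_tW_k-\Delta W_k+H_k(x,DW_k)=0$ in $\Omega\times(0,\infty)$, locally bounded uniformly in $k$. Then a subsequence converges locally uniformly to a classical solution of $W_t-\Delta W+b\cdot DW=0$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{compact}]
We use the method of Ishii \& Lions \cite{IL}. Let $(x_0,t_0)$ range over a compact set. Choose $r<1/8$ and $M$ such that the cylinders $\overline B_r(x_0)\times[t_0-r,t_0+r]$ lie in a compact subset of $\Omega\times(0,\infty)$ on which $\osc W_k\le M$. With $\varphi(s)=s-s^{3/2}$, maximize
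$$W_k(x,t)-W_k(y,t)-\Lambda\varphi(|x-y|)-4Mr^{-2}\big(|x-x_0|^2+(t-t_0)^2\big)$$
over $x,y\in\overline B_r(x_0)$ and $|t-t_0|\le r$, where $\Lambda>4M/r$. A positive maximum is interior, and $0<s:=|x-y|<2M/\Lambda$ there. The gradients of the test function are at most $2\Lambda$. For $|p|\le2\Lambda$ and $k$ large we have $|H_k|\le C(1+\Lambda)$, with $C$ independent of $\Lambda$. By \cite[Theorem 8.3]{CIL},
$$3\Lambda s^{-1/2}=-4\Lambda\varphi''(s)\le C(1+\Lambda),$$
which is false if $\Lambda$ is fixed large enough.

Hence the $W_k$ are locally Lipschitz in $x$, uniformly for large $k$. It follows that $|\partial_tW_k-\Delta W_k|\le C$ locally in the viscosity sense, and comparison with paraboloids gives a uniform H\"older bound in $t$. We conclude by Ascoli's theorem, stability and Schauder theory.
\end{proof}

\section{The stationary ergodic problem and its linearization}\label{s3}

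\subsection{Boundary behavior of the ergodic solution}

\begin{theorem}\label{asym}
There exists $\sigma\in(0,\beta)$ such that
$$|Du_\infty+\beta^\beta d^{-\beta}Dd|\le Cd^{\sigma-\beta}\quad\text{in }\Omega .$$
\end{theorem}

With $o(d^{-\beta})$ on the right-hand side, this is due to Lasry \& Lions \cite{LL} in special domains and to Nikitin \cite{Ni} in general. As in those works, the main point is that $u_\infty$ varies little in tangential directions. A tangential shift with a small inward correction is applied in \cite{Ni} to controlled trajectories. We apply one to $u_\infty$ itself, and localize with the following lemma.

\begin{lemma}\label{thin}
For every $K>0$ there are $C,r_0>0$ with the following property. Let $0<\delta\le r\le r_0$, let $x_0\in\Ob$ with $d(x_0)\le\delta$, and let
$$\mathcal D=\{x\in\Ob: d(x)\le\delta,\ |x-x_0|\le r\}.$$
Let $\psi_1,\psi_2$ have $\alpha$-H\"older seminorm at most $K$ on $\mathcal D$. Assume that $-\Delta\psi_1+|D\psi_1|^m\le K$ in the interior of $\mathcal D$, and that $-\Delta\psi_2+|D\psi_2|^m\ge-K$ at all points of $\mathcal D$ where $d<\delta$ and $|x-x_0|<r$. Then
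$$(\psi_1-\psi_2)(x_0)\le M+C\delta r^{-\beta},\qquad M:=\max_{\mathcal D\cap\{d=\delta\}}(\psi_1-\psi_2).$$
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{thin}]
We may assume $\psi_1(x_0)=0$. Take $r_0<1$ so small that $|Dd|=1$ and $\Delta(d^2)\ge1$ in $\mathcal D$, and put
$$\chi=\eta\delta^{-\beta}\Big((N+1)\frac{d^2}{\delta}-\sqrt{\delta^2+|x-x_0|^2}\Big).$$
Then $-\Delta\chi\le-\eta\delta^{-1-\beta}$ and $|D\chi|\le(2N+3)\eta\delta^{-\beta}$. We fix $\eta=\eta(N,m)>0$ so that $-\Delta\chi+|D\chi|^m\le-\frac\eta2\delta^{-1-\beta}$. We have $\chi(x_0)\ge-\eta\delta^\alpha$ and, by Young's inequality,
\begin{equation}\label{young}
\chi-\psi_1\le C\delta^\alpha-\tfrac\eta2\delta^{-\beta}|x-x_0|\quad\text{on }\mathcal D.
\end{equation}
Let $\theta=\frac{8K}{\eta}(\delta/r)^\beta$, so that $\theta\delta^\alpha=\frac{8K}\eta\delta r^{-\beta}$. If $\theta\ge1$, the conclusion follows from H\"older continuity, since $x_0$ is within distance $\delta$ of $\mathcal D\cap\{d=\delta\}$.

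If $\theta<1$, then $\psi=(1-\theta)\psi_1+\theta\chi$ is a subsolution with right-hand side $K-4K\delta^{-1}r^{-\beta}<-K$. By Lemma \ref{touch}, the maximum of $\psi-\psi_2$ on $\mathcal D$ is attained where $d=\delta$ or where $|x-x_0|=r$. Now $\psi_1-\psi_2\le M+4Kr^\alpha$ on $\mathcal D$, and $\frac\eta2\theta\delta^{-\beta}r=4Kr^\alpha$. So in both cases \eqref{young} gives $\max(\psi-\psi_2)\le M+C\theta\delta^\alpha$. It remains to evaluate $\psi-\psi_2$ at $x_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{asym}]
1. \emph{Tangential estimate.} We claim that, with $\sigma_1=\min\{\alpha/2,\beta^2/4\}$ and for small $s$,
\begin{equation}\label{tang}
|u_\infty(x_1)-u_\infty(x_0)|\le Cs^{\alpha+\sigma_1}
\end{equation}
whenever $x_0,x_1\in\Ob$, $d(x_0)=d(x_1)\le s$ and $|x_1-x_0|\le s$.

Take $r=s^{1/2}$, $\delta=s^{1-\beta/4}$ and $\xi=x_1-x_0+\Lambda srDd(x_0)$. Since $Dd(x_0)\cdot(x_1-x_0)=O(s^2)$, we have $Dd\cdot\xi\ge(\Lambda/2-C)sr$ on $\mathcal D$. If $\Lambda$ is large and $s$ is small, then $|\xi|\le2s$ and $d(x+\xi)\ge d(x)$ on $\mathcal D$. So Lemma \ref{thin} applies to $\psi_1=u_\infty(\cdot+\xi)$ and $\psi_2=u_\infty$. As $2s\le\delta/2$, the gradient bound in (F3) gives $M\le Cs\delta^{-\beta}$. Therefore
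\begin{align*}
u_\infty(x_1)-u_\infty(x_0)&\le C\big((sr)^\alpha+s\delta^{-\beta}+\delta r^{-\beta}\big)\\
&=Cs^\alpha\big(s^{\alpha/2}+s^{\beta^2/4}+s^{\beta/4}\big),
\end{align*}
and \eqref{tang} follows by symmetry.

\smallskip\noindent
2. \emph{Normal profile.} Let $A=\beta^\beta/\alpha$. For $k>0$, the function $U=-kAd^\alpha$ satisfies near $\dO$
$$-\Delta U+|DU|^m=k\beta^\beta d^{-1-\beta}\big(\beta(k^{m-1}-1)+d\Delta d\big).$$
Let $U_\pm$ correspond to $k=1\pm\Lambda\delta$. For $\Lambda$ large and $\delta$ small, the right-hand side is nonnegative for $U_+$ and nonpositive for $U_-$ in $\Omega^\delta$. No smooth function touches $U_+$ from below on $\dO$, so $U_+$ is a supersolution up to the boundary.

Let $y\in\dO$ and $x=y+\delta Dd(y)$. Take $x_0=y$ and $r=\delta^{1-\theta}$, where $\theta>0$ satisfies $(1-\theta)(\alpha+\sigma_1)>\alpha$. By \eqref{tang}, $u_\infty=u_\infty(x)+O(r^{\alpha+\sigma_1})$ on $\mathcal D\cap\{d=\delta\}$. Apply Lemma \ref{thin} to the pairs $(u_\infty,U_+)$ and $(U_-,u_\infty)$. Since $\delta r^{-\beta}=\delta^{\alpha+\theta\beta}$, we find $\sigma_2\in(0,\sigma_1]$ such that
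\begin{equation}\label{normal}
|u_\infty(x)-u_\infty(y)+A\delta^\alpha|\le C\delta^{\alpha+\sigma_2}.
\end{equation}

\noindent
3. \emph{The gradient.} With $x,y$ as above, let $\psi=u_\infty-u_\infty(y)+Ad^\alpha$. Points of $B_{\delta/2}(x)$ project on $\dO$ within distance $3\delta$ of $y$. So \eqref{tang} and \eqref{normal} give $|\psi|\le C\delta^{\alpha+\sigma_2}$ in this ball. By the equation and (F3), $|\Delta\psi|\le C\delta^{\alpha-2}$ there. The gradient estimate for Poisson's equation in the ball of radius $\frac12\delta^{1+\sigma_2/2}$ yields $|D\psi(x)|\le C\delta^{\sigma_2/2-\beta}$. This is the theorem near $\dO$, with $\sigma=\sigma_2/2$. Away from $\dO$ it follows from (F3).
\end{proof}

\subsection{The linearized operator and its spectral gap}
Set
$$L=-\Delta+b\cdot D,\qquad b=m|Du_\infty|^{m-2}Du_\infty .$$
The drift $b$ is locally H\"older continuous. By Theorem \ref{asym},
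\begin{equation}\label{drift}
b=-\frac{1+\beta}{d}Dd+O(d^{\sigma-1}),\qquad Ld=-\frac{1+\beta}d+O(d^{\sigma-1})\quad\text{in }\Omega.
\end{equation}
We fix $\delta_0\in(0,1/8]$ such that $|Dd|=1$ and $Ld\le-1/d$ in $\Omega^{\delta_0}$. Since $L(-\log d)=\beta d^{-2}+O(d^{\sigma-2})$, the function
$$\Theta(x,t)=C(1+t)-\log d(x)$$
satisfies $\Theta\ge1$ and $\Theta_t+L\Theta\ge0$ in $\Omega\times[0,\infty)$ for $C$ large. For this reason the linear equation needs no boundary condition.

\begin{lemma}\label{lin}
Let $W$ be bounded and continuous on $\Omega\times[t_1,t_2]$, and let $W_t+LW\le0$ in the viscosity sense.

{\rm(i)} Let $G\subset\Omega$ be open. Let $Z$ be continuous and bounded below on $(\overline G\cap\Omega)\times[t_1,t_2]$, with $Z_t+LZ\ge0$ classically in $G\times(t_1,t_2)$. If $W\le Z$ for $t=t_1$ and for $x\in\partial G\cap\Omega$, then $W\le Z$ on $G\times[t_1,t_2]$.

{\rm(ii)} Let $t_2=t_1+1$, $\e>0$ and $0<\delta\le\delta_0$. If $W(t_1)\le k+\e$ in $\Omega$ and $W\le k$ on $\Omega_\delta\times[t_1,t_2]$, then $W(t_2)\le k+\e\delta$ in $\Omega$.
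\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lin}]
For $\eta>0$, the function $W-Z-\eta\Theta-\eta/(t_2-t)$ tends to $-\infty$ at $\dO$ and at $t_2$, and it cannot have a positive maximum. This proves (i). For (ii), take $G=\Omega^\delta$ and $Z=k+\e(t_2-t+\delta-d)$.
\end{proof}

For $W_0\in C_b(\Omega)$, let $P_tW_0$ be the bounded solution of $W_t+LW=0$ with $W(0)=W_0$. It exists by exhaustion of $\Omega$ and is unique by Lemma \ref{lin}. The semigroup $P_t$ preserves order and constants. It acts on $X=C_b(\Omega;\mathbb C)/\mathbb C$, which we equip with the norm $\|W\|=2\inf_{k\in\mathbb C}\|W-k\|_\infty$. For real $W$ this norm is $\osc W$. With the convention $\inf\emptyset=+\infty$, we define the \emph{spectral gap}
\begin{equation}\label{gap}
\gamma_1=\inf\{\operatorname{Re}\mu:\ L\phi=\mu\phi\text{ has a bounded nonconstant solution in }\Omega\}.
\end{equation}
It depends only on $\Omega$, $m$ and $f$.

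\begin{proposition}\label{spec}
{\rm(i)} If $(W_j)$ is bounded in $C_b(\Omega)$ and tends to $0$ locally uniformly, then $\|P_1W_j\|_\infty\to0$.

{\rm(ii)} The operator $P_2$ is compact on $X$, its spectral radius is $e^{-2\gamma_1}$, and $\gamma_1>0$. In particular $\|P_t\|_{X\to X}=o(e^{-\gamma t})$ for every $\gamma<\gamma_1$.
\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{spec}]
(i) Given $\eta>0$, we have $|W_j|\le\eta\Theta(0)$ for large $j$, hence $|P_tW_j|\le\eta\Theta(t)$. So $P_tW_j\to0$ uniformly on $\Omega_\delta\times[0,1]$. Apply Lemma \ref{lin}(ii) and let $\delta\to0$.

(ii) By interior estimates, $P_1$ maps bounded sets to sets that are precompact for local uniform convergence. By (i), $P_2$ is compact.

Let $0\le W_0\le1$ and $W=P_tW_0$, and fix $x_*\in\Omega$. Replacing $W$ by $1-W$ if necessary, assume $W(x_*,1/2)\le1/2$. Harnack's inequality for $1-W$ gives $W\le1-\eta$ on $\Omega_{\delta_0}\times[1,2]$, with $\eta>0$ independent of $W_0$. By Lemma \ref{lin}(ii), $W(2)\le1-\eta/2$. So $P_2$ strictly contracts oscillations, and its spectral radius on $X$ is less than $1$.

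If $L\phi=\mu\phi$ with $\phi$ bounded and nonconstant, then $P_t\phi=e^{-\mu t}\phi$ by uniqueness. Conversely, let $z\ne0$ be an eigenvalue of $P_2$ on $X$. Its eigenspace is finite dimensional and invariant under $P_t$, and $P_t=z^{-1}P_{t+2}$ is a continuous semigroup on it. An eigenvector $\phi$ of the generator satisfies $L\phi=\mu\phi+k$ for a constant $k$, with $e^{-2\mu}=z$. Since $|z|<1$ we have $\mu\ne0$, so $\phi+k/\mu$ is admissible in \eqref{gap}. This identifies the spectral radius.
\end{proof}

\subsection{Barriers with a pole on the boundary}
From now on $q=N-\alpha=N-1+\beta$.

\begin{lemma}\label{poles}
Let $y\in\dO$ and $r=|x-y|$. There are functions $G_{s,y}$ (for $s>0$, $s\ne q$) and $\Gamma^\pm_y$, of class $C^2$ on $\Ob\setminus\{y\}$, such that in $\Omega$
\begin{align}
&|G_{s,y}|+r|DG_{s,y}|\le C_sr^{-s},&& LG_{s,y}\ge r^{-s-1}/d-C_s,\label{G}\\
&\tfrac12r^{-q}\le\Gamma_y^+,\quad\Gamma^+_y+r|D\Gamma_y^+|\le Cr^{-q},&& L\Gamma^+_y\ge-C,\label{G+}\\
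&0\le\Gamma^-_y\le Cr^{-q},&& L\Gamma_y^-\le-1.\label{G-}
\end{align}
The constants do not depend on $y$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{poles}]
We have $d\le r$, and $(x-y)\cdot Dd(x)=d(x)+O(r^2)$ by Taylor's formula. So \eqref{drift} gives $b\cdot(x-y)=-(1+\beta)+O(r^{1+\sigma}/d)$. Consequently
\begin{align*}
L(r^{-s})&=s(q-s)r^{-s-2}+O(r^{\sigma-s-1}/d),\\
L(d\,r^{-s-1})&=-(1+\beta)r^{-s-1}/d+O(r^{-s-2})+O(r^{\sigma-s-1}/d).
\end{align*}
For $\Lambda$ large, depending on $s$, it follows that
$$L\Big(\frac{\Lambda r^{-s}}{s(q-s)}-d\,r^{-s-1}\Big)\ge(1+\beta-C_sr^\sigma)\frac{r^{-s-1}}d\ge\frac{r^{-s-1}-C_s'}{d}.$$
Since $-Ld\ge1/d-C$ in $\Omega$, we obtain $G_{s,y}$ by subtracting $C_s'd$ from the function in parentheses.

Choose $C_1$ with $|L(r^{-q})|\le C_1r^{\sigma-q-1}/d$, and note that $q-\sigma>0$. Then $\Gamma^+_y=r^{-q}+C_1G_{q-\sigma,y}+C_2$ satisfies \eqref{G+} for $C_2$ large.

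Next let $\Gamma=r^{-q}-(C_1+1)G_{q-\sigma,y}$. There are $r_1>r_2>0$ and $M>0$, independent of $y$, such that
$$L\Gamma\le-1\ \text{ if }r\le r_1,\qquad\Gamma\le M\ \text{ if }r\ge r_1,\qquad\Gamma\ge M+1\ \text{ if }r\le r_2 .$$
Let $J$ be smooth and convex, with $J=0$ on $(-\infty,M]$ and $J'=1$ on $[M+1,\infty)$. Then $LJ(\Gamma)\le0$ in $\Omega$, and $LJ(\Gamma)\le-1$ where $r\le r_2$.

To get a strict inequality everywhere we use a lemma of Fursikov \& Imanuvilov \cite[Lemma 1.1]{FI}. It states that for every open ball $B\Subset\Omega$ there is $p\in C^2(\Ob)$ with $p>0$ in $\Omega$, $p=0$ on $\dO$ and $Dp\neq0$ on $\Ob\setminus B$. We take $B\subset B_{r_2}(y)$ from a finite family independent of $y$. Since $Dp\cdot Dd>0$ on $\dO$, \eqref{drift} shows that $b\cdot Dp$ is bounded above. Hence
$$Le^{\Lambda p}\le\Lambda e^{\Lambda p}(C-\Lambda|Dp|^2).$$
For a large fixed $\Lambda$, this is at most $-1$ outside $B$ and at most $C_3$ in $B$. So $\Gamma_y^-=(C_3+1)J(\Gamma)+e^{\Lambda p}$ satisfies \eqref{G-}.
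\end{proof}

\section{Rates of convergence as $t\to+\infty$}\label{s4}

Recall that $u_\infty$ is normalized by \eqref{h}, that $\omega$ and $\gamma_1>0$ are defined by \eqref{omega} and \eqref{gap}, and that $u^*$ is the limit in (F4).

\begin{theorem}[Rates of convergence]\label{main}
Let $m>2$, $f,u_0\in C(\Ob)$ and $g=u_0|_{\dO}$. Let $u$ be the solution of \eqref{E}, and set $\mathcal E(t)=\|u(t)+c^+t-u^*\|_\infty$.
\begin{itemize}
\item[(i)] If $c<0$, then $\mathcal E(t)=O(e^{-\gamma t})$ for every $\gamma<|c|/\|u^*-u_\infty\|_\infty$.
\item[(ii)] If $c>0$, then $\mathcal E(t)=O(e^{-\gamma t})$ for every $\gamma<\gamma_1$. For every $g$ and every $\gamma>\gamma_1$, there is an initial datum for which this estimate fails.
\item[(iii)] If $c=0$, the following alternative holds.
\begin{itemize}
\item[(a)] Suppose that $u(t_0)\ge u_\infty$ and $u(t_0)\not\equiv u_\infty$ for some $t_0\ge0$. Then $u^*=u_\infty$ and, with $C=C(\Omega,m,f)$,
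$$C^{-1}\omega(t)\le\mathcal E(t)\le C\omega(t)\quad\text{for all large }t.$$
Moreover, on each compact subset of $\Omega$ we have $u(t)-u_\infty\ge C^{-1}\omega(t)$ for all large $t$.
\item[(b)] Otherwise, $\mathcal E(t)=O(e^{-\gamma t})$ for every $\gamma<\gamma_1$.
\end{itemize}
For every $g$, each of {\rm(a)} and {\rm(b)} occurs for some initial datum.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $c=0$. For large $t$,
\begin{equation}\label{range}
C^{-1}t^{-(m-2)}\le\omega(t)\le Ct^{-\frac{m-2}{(N-1)(m-1)+1}},
\end{equation}
and every solution satisfies $\mathcal E(t)\le C\omega(t)$ for large $t$. Furthermore:
\begin{itemize}
\item[(i)] $\omega(t)\asymp t^{-(m-2)}$ if and only if $\Sigma_0$ has positive surface measure.
\item[(ii)] If $\Sigma_0$ is a compact $j$-dimensional $C^1$ submanifold of $\dO$ and $h\asymp\dist(\cdot,\Sigma_0)^k$ with $k>0$, then
$$\omega(t)\asymp t^{-1/\vartheta},\qquad\vartheta=\frac1{m-2}+\frac{N-1-j}{\max\{k,\alpha\}} .$$
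\end{itemize}
The two extremes in \eqref{range} are attained by $g=u_\infty$ and by $g=u_\infty+|\cdot-y|^\alpha$, where $y\in\dO$.
\end{corollary}

\begin{remark}\rm
If $\Omega$ is a ball and $f$ is radial with $c=0$, then $u_\infty$ is radial and $h=g-\min g$. For a smooth $g$ whose minimum points are nondegenerate, the slow rate is then $t^{-2(m-2)/(2+(N-1)(m-2))}$.
\end{remark}

\begin{remark}\rm
We do not claim that the exponent in Theorem \ref{main}(i) is optimal. The theorem of \cite{TT} also covers the equation with an added term $\lambda u$, $\lambda>0$. There the rate $e^{-\lambda t}$ follows at once by comparison, so we leave that case aside.
\end{remark}

\subsection{The case $c<0$}
The function $u_\infty$ is a strict subsolution of the stationary equation, and $u_\infty\le g$ on $\dO$. So $u_\infty\le u^*$ by Lemma \ref{touch}, and $B:=\|u^*-u_\infty\|_\infty>0$. Let $0<\gamma<|c|/B$. Choose $K>0$ with $\gamma(B+2K)<|c|$, and $t_0$ with $\mathcal E\le K$ on $[t_0,\infty)$. Put $\psi=u_\infty-K$ and $\theta=e^{-\gamma(t-t_0)}$.

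Let $(z_1,z_2)$ be either $(u,u^*)$ or $(u^*,u)$. By convexity, $z=(1-\theta)z_1+\theta\psi$ satisfies, for $t>t_0$,
$$z_t-\Delta z+|Dz|^m\le f+\theta\big(c+\gamma(z_1-\psi)\big)<f .$$
Also $z\le g$ on $\dO$ and $z(t_0)=\psi\le z_2(t_0)$. At a boundary point where $z>z_2$ we have $z_2<g$, so $z_2$ is a supersolution near that point. By Lemma \ref{touch}, $z-z_2-\eta/(T-t)$ has no positive maximum on $\Ob\times[t_0,T)$, for any $\eta>0$ and $T>t_0$. Hence $z\le z_2$, which gives $z_1-z_2\le(B+2K)\theta$. This proves Theorem \ref{main}(i).

\subsection{The equation for the error when $c\ge0$}
Let $w=u+ct-u_\infty$. Then $w\le h+ct$ on $\dO$, and
\begin{equation}\label{w}
w_t+Lw+R(x,Dw)=0\quad\text{in }\Omega\times(0,\infty),
\end{equation}
where $R(x,p)=|Du_\infty+p|^m-|Du_\infty|^m-b\cdot p$. Equation \eqref{w} holds in the viscosity sense: $Du_\infty$ and $\Delta u_\infty$ are continuous in $\Omega$, so by mollification $u_\infty$ can be handled like a $C^2$ function. By convexity, Taylor's formula and (F3),
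\begin{equation}\label{R}
R\ge0,\qquad R(x,p)\le C_Rd^{-\alpha}|p|^2\quad\text{if }|p|\le d^{-\beta}.
\end{equation}
In particular Lemma \ref{lin} applies to $w$. Lower bounds will come from the next lemma.

\begin{lemma}\label{below}
{\rm(i)} Let $G$ be relatively open in $\Ob$, and let $Z\in C(\overline G\times[t_1,t_2])$ satisfy $Z_t+LZ+R(x,DZ)\le0$ classically in $(G\cap\Omega)\times(t_1,t_2)$. Assume that $Z\le h+ct$ for $x\in G\cap\dO$, and that $Z\le w$ for $t=t_1$ and for $x\in\overline G\setminus G$. Then $Z\le w$.

{\rm(ii)} Let $t_2=t_1+1$, $0<\delta\le\delta_0$ and $0<\e\le\min\{1,1/(2C_R)\}$. If $w(t_1)\ge k-\e$ on $\Ob$ and $w\ge k$ on $\Omega_\delta\times[t_1,t_2]$, then $w(t_2)\ge\min\{k-\e\delta,ct_1\}$ on $\Ob$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{below}]
(i) Otherwise $Z-\eta/(t_2-t)-w$ has, for small $\eta>0$, a positive maximum in $G\times(t_1,t_2)$. If the maximum point is on $\dO$, then $u<g$ near it. Lemma \ref{touch}, applied to $u_\infty+Z-\eta/(t_2-t)$ and $u+ct$, gives a contradiction.

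(ii) Lowering $k$, we may assume $k-\e\delta\le ct_1$. Apply (i) with $G=\Ob\cap\{d<\delta\}$ and $Z=k-\e(t_2-t+\delta-d)$. Indeed, $Z_t+LZ+R(x,DZ)\le\e(1-1/d+C_R\e d^{-\alpha})\le0$.
\end{proof}

Since $\min h=0$, we have $\min w(t)\le ct$. Comparison with constants therefore shows that $\max w(t)$ is nonincreasing and $\min w(t)$ is nondecreasing. With (F4) this gives
\begin{equation}\label{osc}
\tfrac12\osc w(t)\le\mathcal E(t)\le\osc w(t)\to0 .
\end{equation}

\begin{lemma}\label{blow}
Let $w_k$ be the functions associated with a sequence of initial data. Let $t_k\ge0$ be such that $0<\e_k:=\osc w_k(t_k)\to0$, and set
$$W_k(t)=\big(w_k(t_k+t)-\min w_k(t_k)\big)/\e_k .$$
Along a subsequence, $W_k$ converges locally uniformly in $\Omega\times(0,\infty)$ to a solution of $W_t+LW=0$ with $0\le W\le1$. If moreover $T>1$ and
\begin{equation}\label{free}
\min w_k(t_k+T)<c(t_k+T-1)\quad\text{for all }k,
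\end{equation}
then $\limsup_k\osc W_k(T)\le\osc W(T-1)$ along this subsequence.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{blow}]
We have $0\le W_k\le1$, and $R(x,\e_kp)/\e_k\to0$ locally uniformly. So Lemma \ref{compact} gives $W$. Let $I$ and $S$ be the infimum and supremum of $W(T-1)$. Then $I\le W\le S$ at all later times. Given $\delta\le\delta_0$, for large $k$ we have $I-\delta\le W_k\le S+\delta$ on $\Omega_\delta\times[T-1,T]$. Lemma \ref{lin}(ii) gives $W_k(T)\le S+2\delta$. Lemma \ref{below}(ii) with $\e=\e_k$, together with \eqref{free}, gives $W_k(T)\ge I-2\delta$. Let $\delta\to0$.
\end{proof}

\subsection{The case $c>0$ and the fast solutions for $c=0$}

\subsubsection{The exponential estimate}
If $c>0$, then $\min w(t)<c(t-1)$ for large $t$, since $w$ is bounded. In case (iii)(b), either $w(t)\equiv0$ from some time on, and there is nothing to prove, or $\min w(t)<0$ for all $t$. So \eqref{free} holds at large times in both situations.

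Let $\gamma<\gamma_1$, and choose $T>2$ with $\|P_{T-2}\|_{X\to X}<e^{-\gamma T}$. We claim that
$$\osc w(t+T)\le e^{-\gamma T}\osc w(t)\quad\text{for all large }t.$$
If this fails along $t_k\to\infty$, Lemma \ref{blow} with $w_k=w$ gives
$$e^{-\gamma T}\le\osc W(T-1)=\|P_{T-2}W(1)\|<e^{-\gamma T},$$
which is absurd. Iterating the claim and using \eqref{osc}, we obtain $\mathcal E(t)=O(e^{-\gamma t})$.

\subsubsection{Optimality of $\gamma_1$ when $c>0$}
We use an invariant cone, as in the theory of invariant manifolds. Let $\gamma_1<\gamma<\infty$, and let $\pi$ be the spectral projection of $P_2$ on $X$ associated with the eigenvalues of modulus $e^{-2\gamma_1}$. It has finite nonzero rank and commutes with $P_t$. Since $\pi=(P_2|_{\pi X})^{-1}\pi P_2$, Proposition \ref{spec}(i) shows that $\pi$ is continuous along bounded, locally uniformly convergent sequences. Let $C_0=2\|(P_4|_{\pi X})^{-1}\|$. For $\Lambda>C_0$ consider the condition
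\begin{equation}\label{cone}
0<\osc w(t)\le\Lambda\|\pi w(t+2)\| .
\end{equation}

\noindent
1. \emph{The condition propagates.} The spectral radius of $P_2$ on $\ker\pi$ is less than $e^{-2\gamma_1}$. So there is an even $T\ge4$ such that every $E\in X$ with $\|E\|\le1\le\Lambda\|\pi E\|$ satisfies
\begin{equation}\label{cone2}
\|P_{T-4}E\|\le2\|P_{T-4}\pi E\|\le C_0\|P_T\pi E\|,\qquad\|P_T\pi E\|>e^{-\gamma T}\|\pi E\| .
\end{equation}
We claim that there is $\e_1>0$ with the following property. If $\|w(t)\|_\infty\le\e_1$ and \eqref{cone} holds at time $t$, then it holds at time $t+T$, and
\begin{equation}\label{cone3}
\|\pi w(t+T+2)\|\ge e^{-\gamma T}\|\pi w(t+2)\| .
\end{equation}
Otherwise, apply Lemma \ref{blow} to a sequence of counterexamples with $\|w_k(t_k)\|_\infty\to0$. Condition \eqref{free} holds because $c>0$. The function $E=W(2)$ satisfies $\|E\|\le1\le\Lambda\|\pi E\|$. Moreover $\pi W_k(2)\to\pi E$, $\pi W_k(T+2)\to P_T\pi E$, and
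$$\limsup_k\osc W_k(T)\le\osc W(T-2)=\|P_{T-4}E\|.$$
By \eqref{cone2}, both conclusions hold for large $k$, a contradiction.

\smallskip\noindent
2. \emph{Choice of the datum.} By the continuity property of $\pi$, there is a real $\phi\in C_c^\infty(\Omega)$ with $\pi\phi\ne0$. For small $\e>0$ choose $\zeta\in C(\Ob)$ with $\zeta=h$ on $\dO$ and $0\le\zeta\le\max h$. We take its support so close to $\dO$ that $\zeta\le\e^2\Theta(0)$ and $P_1\zeta\le\e^2$. Let $u_0=u_\infty+\e\phi+\zeta$. Lemmas \ref{lin} and \ref{below} give
$$\max\{\phi-C_\phi t,\,-\|\phi\|_\infty\}\le w/\e\le P_t\phi+P_t\zeta/\e .$$
The last term is at most $\e\Theta$, and at most $\e$ for $t\ge1$. By Lemma \ref{compact} and uniqueness for the linear equation, $w/\e\to P_t\phi$ locally uniformly as $\e\to0$. Hence $\|\pi w(3)\|/\e\to\|P_3\pi\phi\|>0$, while $\|w(t)\|_\infty\le(\|\phi\|_\infty+1)\e$ for $t\ge1$.

Choosing first $\Lambda$ large and then $\e$ small, we get \eqref{cone} at $t=1$ and $\|w(t)\|_\infty\le\e_1$ for all $t\ge1$. By induction, \eqref{cone3} yields $\limsup_{t\to\infty}e^{\gamma t}\mathcal E(t)>0$. Since $\gamma>\gamma_1$ was arbitrary, Theorem \ref{main}(ii) is proved.

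\subsection{The slow solutions for $c=0$}
Assume now that $w(t_0)\ge0$ and $w(t_0)\not\equiv0$. Then $\min w(t)=0$ for $t\ge t_0$. So $u^*=u_\infty$ and $\mathcal E(t)=\max w(t)$ for these $t$.

\subsubsection{Covering the set $\Sigma_\e$}
For $0<\e\le1$ put $\delta=\e^{1/\alpha}$ and $\tau(\e)=\e/V(\e)$. Let $y_1,\dots,y_n$ be a maximal family of points of $\Sigma_\e$ at mutual distances at least $\delta$. Set
$$r_i=|x-y_i|,\qquad\rho=\min_ir_i,\qquad\kappa=n\delta^q .$$
Then $\Sigma_\e\subset\{\rho<\delta\}$ and $V(\e)\asymp n\delta^N$. A ball of radius $s\ge\delta$ contains at most $C(s/\delta)^{N-1}$ of the $y_i$, because they lie on $\dO$. Hence
\begin{equation}\label{kappa}
\kappa\asymp1/\tau(\e),\qquad\delta^q\le\kappa\le C\delta^\beta .
\end{equation}
Summing over dyadic annuli, and using $q=N-1+\beta$, we also get
\begin{equation}\label{sum}
\delta^q\sum_ir_i^{-q}\le C(\delta/\rho)^\beta\quad\text{where }\rho\ge\delta .
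\end{equation}
If $\e\le\e'\le1$, then $\Sigma_\e\subset\Sigma_{\e'}$, so the corresponding numbers satisfy $n\le Cn'(\delta'/\delta)^{N-1}$. As $\beta/\alpha=1/(m-2)$, this reads
\begin{equation}\label{growth}
\tau(\e')\le C(\e/\e')^{\frac1{m-2}}\,\tau(\e).
\end{equation}

\subsubsection{The upper bound}
Choose $t_1\ge t_0+1$ with $\mathcal E(t_1-1)<1$. For $t\ge t_1$ let
$$\psi(x)=\max_{|s-t|\le1}\big(u(x,s)-(s-t)^2\big).$$
The maximum is attained only where $|s-t|<1$. So $\psi$ is a viscosity subsolution of $-\Delta\psi+|D\psi|^m\le\|f\|_\infty+2$. Since $u(t)\le\psi$ on $\Ob$ and $\psi\le g$ on $\dO$, (F2) and (F3) give $w(x,t)\le h(y)+C|x-y|^\alpha$ for all $y\in\dO$. Thus there is $C_1\ge1$ such that
\begin{equation}\label{near}
w(x,t)\le C_1\e\quad\text{if }\rho(x)\le\delta\text{ and }t\ge t_1 .
\end{equation}

Let $S=\delta^q\sum_i\Gamma^-_{y_i}$. By \eqref{G-} and \eqref{sum}, $0\le S\le C_2$ and $LS\le-\kappa$ on $\{\rho\ge\delta\}$. On this set, $Y=2-S/C_2$ satisfies $1\le Y\le2$ and $LY\ge\kappa Y/(2C_2)$. By \eqref{near} and Lemma \ref{lin}(i),
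$$w(x,t+s)\le C_1\e+\mathcal E(t)Y(x)e^{-\kappa s/(2C_2)}\quad\text{if }\rho(x)>\delta,\ t\ge t_1,\ s\ge0 .$$
In view of \eqref{kappa}, for every $\e\in(0,1]$ we obtain
\begin{equation}\label{step}
\mathcal E(t+s)\le C_1\e+\tfrac14\mathcal E(t)\quad\text{for }t\ge t_1,\ s\ge C_3\tau(\e).
\end{equation}
So a bound $\mathcal E\le4C_1\e$ improves to $\mathcal E\le2C_1\e$ after a time $C_3\tau(\e)$.

Let $l\ge0$ be the integer with $2^l\e\in(1/2,1]$; then $\mathcal E(t_1)\le4C_12^l\e$. Apply \eqref{step} successively with $2^l\e,2^{l-1}\e,\dots,\e$. By \eqref{growth}, $C_3\sum_{j=0}^l\tau(2^j\e)\le C_4\tau(\e)$. Therefore
$$\mathcal E(t)\le2C_1\e\quad\text{for }t\ge t_1+C_4\tau(\e).$$

By \eqref{kappa}, $0<\omega(t)\to0$. For large $t$ pick $\e'\in[\omega(t),2\omega(t))$ with $\tau(\e')\le t$, and take $\e=\Lambda\e'$. By \eqref{growth}, $C_4\tau(\e)\le t/2$ for a large $\Lambda=\Lambda(\Omega,m,f)$. Hence $\mathcal E(t)\le4C_1\Lambda\,\omega(t)$ for all large $t$.

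\subsubsection{The lower bound}\text{}

\noindent
1. \emph{Interior positivity.} Let $\mathcal O\Subset\Omega$ be a smooth connected open set containing $\Omega_{\delta_0}$ and a point where $w(t_0)>0$. Let $z$ solve $z_t+Lz=0$ in $\mathcal O\times(t_0,t_0+2]$ with $z=0$ on $\partial\mathcal O$. We take $z(t_0)\in C_c^\infty(\mathcal O)$ nonnegative, nonzero, and supported in $\{w(t_0)>0\}$. Then $z$ and $Dz$ are bounded, $z>0$ in $\mathcal O$ for $t>t_0$, and $(\partial_t+L)(z+z^2)=-2|Dz|^2$. By \eqref{R} and Lemma \ref{below}(i), a small multiple of $z+z^2$ lies below $w$. Thus, with $t_2=t_0+1$ and $t_3=t_2+1/4$,
\begin{equation}\label{pos}
\min_{\Omega_{\delta_0}\times[t_2,t_3]}w>0 .
\end{equation}

\noindent
2. \emph{A barrier that absorbs the nonlinear term.} On $\Ob\cap\{\rho\ge\delta\}$ define
$$\Psi=\delta^q\sum_i\big(\Gamma^+_{y_i}+\eta\,\delta\,G_{q+1,y_i}\big),$$
where $\eta>0$ is fixed so that $\eta\delta|G_{q+1,y_i}|\le\frac14r_i^{-q}$ for $r_i\ge\delta$. By Lemma \ref{poles},
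\begin{equation}\label{Psi}
\begin{gathered}
\tfrac14\delta^q\sum_ir_i^{-q}\le\Psi\le C\delta^q\sum_ir_i^{-q},\qquad|D\Psi|\le C\delta^q\sum_ir_i^{-q-1},\\
L\Psi\ge\frac{\eta\,\delta^{q+1}}d\sum_ir_i^{-q-2}-C_5\kappa .
\end{gathered}
\end{equation}
In particular $\Psi\ge0$, and $\Psi\ge1/4$ where $\rho=\delta$.

Let $a=a_0\e=a_0\delta^\alpha$. By \eqref{sum}, and since $\delta\le\rho$ and $d\le\rho$, we have $a|D\Psi|\le Ca_0\delta^\alpha/\rho\le Ca_0d^{-\beta}$. The Cauchy--Schwarz inequality and \eqref{sum} give
$$a\,d^{-\alpha}|D\Psi|^2\le Ca\,d^{-\alpha}\Big(\frac\delta d\Big)^\beta\delta^q\sum_ir_i^{-q-2}=\frac{Ca_0\delta^{q+1}}d\sum_ir_i^{-q-2}.$$
We can therefore fix $a_0=a_0(\Omega,m,f)\in(0,1/2]$ such that
\begin{equation}\label{absorb}
a|D\Psi|\le\tfrac12d^{-\beta},\qquad-L\Psi+2C_R\,a\,d^{-\alpha}|D\Psi|^2\le C_5\kappa .
\end{equation}

\noindent
3. \emph{Placing the barrier below $w$.} On $G=\Ob\cap\{d<\delta_0,\ \rho>\delta\}$ and for $t\in[t_2,t_3]$, let
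$$Z=a\,(t-t_2+d-\delta_0-\Psi).$$
By \eqref{R}, \eqref{absorb} and \eqref{kappa}, for small $\e$,
$$Z_t+LZ+R(x,DZ)\le a\big(1-1/d+2C_Ra\,d^{-\alpha}+C_5\kappa\big)\le0 .$$
We have $Z\le0\le w$ for $t=t_2$ and where $\rho=\delta$. Everywhere $Z\le a/4$. So $Z\le\e<h$ on $G\cap\dO$, and by \eqref{pos}, $Z\le w$ where $d=\delta_0$ if $\e$ is small. Lemma \ref{below}(i) gives $Z\le w$. Using $\delta_0\le1/8$ in $G$, and \eqref{pos} in $\Omega_{\delta_0}$, we obtain for small $\e$
$$w(t_3)\ge a\big(\tfrac18-\Psi\big)\quad\text{on }\Ob\cap\{\rho\ge\delta\}.$$

\noindent
4. \emph{Conclusion.} Now take $G=\Ob\cap\{\rho>\delta\}$ and $Z=a\big(\frac18-\Psi-C_5\kappa(t-t_3)\big)$. This is a subsolution of \eqref{w} by \eqref{absorb}. It is negative where $\rho=\delta$, and smaller than $h$ on $G\cap\dO$. So $Z\le w$ for all $t\ge t_3$.

Let $\mathcal K\subset\Omega$ be compact. For small $\e$ we have $\mathcal K\subset G$, and $\Psi\le C_{\mathcal K}\kappa\le1/32$ on $\mathcal K$ by \eqref{Psi} and \eqref{kappa}. Hence
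\begin{equation}\label{low}
w(t)\ge a_0\e/16\ \text{ on }\mathcal K\qquad\text{if }t\ge t_3\text{ and }C_5\kappa t\le1/32 .
\end{equation}
For large $t$ take $\e=\theta\omega(t)$, with $\theta\in(0,1/2)$. By the definition of $\omega$ we have $\tau(\omega(t)/2)>t$. So \eqref{kappa} and \eqref{growth} give $\kappa t\le C\theta^{1/(m-2)}$. Thus \eqref{low} applies for a small $\theta=\theta(\Omega,m,f)$. This proves (iii)(a).

\subsubsection{Both cases occur}
Given $g$, any continuous extension $u_0\ge u_\infty$ of $g$ with $u_0\not\equiv u_\infty$ is in case (a). For case (b), Proposition \ref{spec}(i) provides $\zeta\in C(\Ob)$ with $\zeta=h+1$ on $\dO$ and $P_1\zeta\le1/2$. Take $u_0=u_\infty-1+\zeta$. Then $w\le-1/2$ for $t\ge1$, which excludes (a). The proof of Theorem \ref{main} is complete.\qed

\begin{proof}[\bf Proof of Corollary \ref{cor}]
By \eqref{kappa}, $C^{-1}\e^{(N-\alpha)/\alpha}\le V(\e)/\e\le C\e^{1/(m-2)}$, which gives \eqref{range}. The bound $\mathcal E\le C\omega$ then holds in both cases of Theorem \ref{main}(iii).

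Let $A(\e)$ be the surface measure of $\{y\in\dO:\dist(y,\Sigma_\e)<\delta\}$. Then $A(\e)\asymp n\delta^{N-1}$, so
$$V(\e)/\e\asymp\e^{\frac1{m-2}}A(\e).$$
As $\e\downarrow0$, $A(\e)$ decreases to the surface measure of $\Sigma_0$, and (i) follows. Under the assumptions of (ii), $A(\e)\asymp\max\{\e^{1/k},\e^{1/\alpha}\}^{N-1-j}$, so $V(\e)/\e\asymp\e^\vartheta$. The last assertion follows from (i), and from (ii) with $j=0$ and $k=\alpha$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} G. Barles, \emph{A short proof of the $C^{0,\alpha}$-regularity of viscosity subsolutions for superquadratic viscous Hamilton--Jacobi equations and applications}, Nonlinear Anal. 73 (2010), 31--47.
\bibitem{BD} G. Barles and F. Da Lio, \emph{On the generalized Dirichlet problem for viscous Hamilton--Jacobi equations}, J. Math. Pures Appl. 83 (2004), 53--75.
\bibitem{BPT} G. Barles, A. Porretta and T. Tabet Tchamba, \emph{On the large time behavior of solutions of the Dirichlet problem for subquadratic viscous Hamilton--Jacobi equations}, J. Math. Pures Appl. 94 (2010), 497--519.
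\bibitem{BQR} G. Barles, A. Quaas and A. Rodr\'iguez-Paredes, \emph{Large-time behavior of unbounded solutions of viscous Hamilton--Jacobi equations in $\R^N$}, arXiv:2004.02445.
\bibitem{CLP} I. Capuzzo Dolcetta, F. Leoni and A. Porretta, \emph{H\"older estimates for degenerate elliptic equations with coercive Hamiltonians}, Trans. Amer. Math. Soc. 362 (2010), 4511--4536.
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.
\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of evolution equations}, Lecture Notes Series 34, Seoul National University, 1996.
\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.
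\bibitem{KZZ} K. Khanin, K. Zhang and L. Zhang, \emph{Uniform exponential contraction for viscous Hamilton--Jacobi equations}, arXiv:2104.15036.
\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints}, Math. Ann. 283 (1989), 583--630.
\bibitem{Ni} S. E. Nikitin, \emph{Boundary gradient asymptotics for superquadratic viscous Hamilton--Jacobi equations via optimal control}, arXiv:2611.27484.
\bibitem{Sa} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.
\bibitem{SV} Ph. Souplet and J. L. V\'azquez, \emph{Stabilization towards a singular steady state with gradient blow-up for a diffusion-convection problem}, Discrete Contin. Dyn. Syst. 14 (2006), 221--234.
\bibitem{SZ} Ph. Souplet and Q. S. Zhang, \emph{Global solutions of inhomogeneous Hamilton--Jacobi equations}, J. Anal. Math. 99 (2006), 355--396.
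\bibitem{TT} T. Tabet Tchamba, \emph{Large time behavior of solutions of viscous Hamilton--Jacobi equations with superquadratic Hamiltonian}, Asymptot. Anal. 66 (2010), 161--186; arXiv:0903.4679.
\end{thebibliography}

\end{document}
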